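# On exact minimax constants for trend estimation in $L^q$ under white and long-memory noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a trend function from a Sobolev ball $W^{r,p}$ under $L^q$ loss, in Gaussian noise that is either white or long-range dependent. For every finite $q$ in the logarithmic zone, including its boundary, the minimax risk is determined together with its constant. This constant is given by the sharp constant of a Gagliardo–Nirenberg inequality. It is attained by a wavelet estimator that is linear at coarse levels and thresholds overlapping blocks at fine levels. A version that uses none of the parameters of the class attains the same bound in probability. For the expected loss, the exact price of adaptation is found. Examples with closed formulas include the class of functions of bounded variation.

**Keywords:** adaptation; block thresholding; exact constant; Gagliardo–Nirenberg inequality; long-range dependence; minimax risk; wavelets

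## 1. Introduction

Consider a trend function $g$ observed in Gaussian noise,

$$Y=g+\varepsilon\xi, \tag{1}$$

on a neighbourhood of $I=[0,1]^d$. Here, $\xi$ is a stationary generalized Gaussian field with spectral density proportional to $|\omega|^{\alpha-d}$, where $0<\alpha\le d$. The choice $\alpha=d$ gives white noise. For $d=1$ and $\alpha<1$, (1) is the usual continuous-time idealization of a time series of length $n$ whose residual autocovariances decay like $|k|^{-\alpha}$, with $\varepsilon^2$ proportional to $n^{-\alpha}$. Let $\mathcal W$ be the class of functions whose $r$th derivatives have $L^p$ norm at most $L$. We are interested in the behaviour, as $\varepsilon\to0$, of

$$R_\varepsilon=\inf_{\tilde g}\ \sup_{g\in\mathcal W}E_g\int_I|\tilde g-g|^q . \tag{2}$$

The order of $R_\varepsilon$ is well understood. For white noise, Nemirovski [23, 24] found two regimes. If $q<p(2r+d)/d$, then the rate is a power of $\varepsilon$. Otherwise, it is a power of $\varepsilon^2\log(1/\varepsilon)$, and no linear estimator attains it. The second regime is called the logarithmic, or sparse, zone. Related rates have been obtained for wavelet thresholding (Donoho *et al.* [11]), local bandwidth selection (Lepski *et al.* [19]) and variational estimators (del Álamo *et al.* [7]). Long-memory noise is treated in Wang [28], Johnstone and Silverman [16] and Kulik and Raimondo [18].

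Much less is known about constants. Pinsker [25] solved the case $p=q=2$. Korostelev [17] and Donoho [8] solved the case of Hölder classes and uniform loss. Sharp adaptive constants for pointwise and uniform loss are due to Lepski and Spokoiny [20] and Tsybakov [27], and analytic functions are considered in Guerre and Tsybakov [13]. Donoho and Johnstone [9, 10] derived exact asymptotics when both the class and the loss are defined by sums over coefficients. These results do not transfer to (2), since the $L^q$ and Sobolev norms are only equivalent to coefficient norms. To our knowledge, the constant in (2) has remained unknown at every point of the logarithmic zone with $q<\infty$, even for white noise in one dimension. It was not known either whether the normalized risk converges.

Our estimator resembles that of Beran and Shumeyko [2], who computed the exact mean integrated squared error of a wavelet estimator at a fixed, piecewise smooth trend under long memory. They compare the coefficients of the trend with the noise variance level by level. Coarse levels are kept unchanged, and finer levels are added with thresholding, so that isolated irregularities are absorbed at no first-order cost. Our estimator has a similar division, but the roles of its two parts are exchanged. In the logarithmic zone, the linear part is asymptotically free and the isolated irregularities determine the constant.

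The purpose of this paper is to determine $R_\varepsilon$ up to a factor $1+o(1)$ throughout the logarithmic zone. First, a lower bound is obtained by hiding a single bump of optimal shape at an unknown location. Second, this bound is shown to be attained if thresholding acts on whole bumps rather than on single coefficients. Third, we determine what happens when the class is unknown.

Several tools are borrowed. For block thresholding, see Hall *et al.* [14] and Cai and Silverman [4]. Thresholds of order $\{2\log(1/h)\}^{1/2}$ at scale $h$ appear in Dümbgen and Spokoiny [12], and the link between constants and extremal problems goes back to Donoho [8]. Our lower bound combines the single-spike construction of [9] with a constrained risk argument in the spirit of Brown and Low [3]. The upper bound uses a counting inequality of the type given by Cohen *et al.* [5], and a form of concentration compactness (Lions [21], Jaffard [15]).

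Section 2 defines the model and the estimator. Section 3 contains the theorems, and Section 4 evaluates the constant in examples. Section 5 lists questions that remain open. All proofs are collected in the Appendix.

## 2. Basic definitions

Put $\beta=(d-\alpha)/2\in[0,d/2)$, and let

$$\|u\|_{(s)}^2=(2\pi)^{-d}\int|\omega|^{2s}|\hat u(\omega)|^2\,d\omega$$

be the squared norm of the homogeneous Sobolev space $\dot H^s$. Fix an open set $U\supset I$. Model (1) means that we observe

$$Y(u)=\langle g,u\rangle+\varepsilon\xi(u)$$

for all bounded $u$ with compact support in $U$. The process $\xi$ is linear in $u$, centred and Gaussian, with $E\xi(u)^2=\|u\|_{(-\beta)}^2$. Its Cameron–Martin norm is $\|\cdot\|_{(\beta)}$, which is the $L^2$ norm in the case of white noise.

For an integer $r\ge1$, $1\le p<\infty$ and $L>0$, set

$$\mathcal W=\{g\in L^1_{\rm loc}(U):\ \|\nabla^rg\|_{L^p(U)}\le L\}.$$

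The tensor $\nabla^rg$ is measured in the Euclidean norm. For $p=1$, it may be a measure, and its norm is then the total variation. The logarithmic zone is given by

$$\frac{p(2r+\alpha)}{\alpha}\le q<\infty,\qquad r-\frac dp+\frac dq>0. \tag{3}$$

The second condition is the usual one for compact embedding into $L^q(I)$.

Let $\phi$ and $\psi^{(i)}$, $1\le i<2^d$, be orthonormal tensor-product father and mother wavelets with support in $[0,N]^d$ (Daubechies [6]). We assume that they are of class $C^M$, where $M\ge r$ and $M>d/2$, and that the mother wavelets are orthogonal to polynomials of degree less than $M$. For $\lambda=(j,k,i)$ with $j=j_\lambda\in\mathbb Z$ and $k\in\mathbb Z^d$, write

$$\psi_\lambda(x)=2^{jd/2}\psi^{(i)}(2^jx-k),\qquad z_\lambda=2^{-j}k,\qquad Q_\lambda=z_\lambda+2^{-j}(0,N)^d .$$

The functions $\phi_{jk}$ are defined in the same way, and $g_\lambda=\langle g,\psi_\lambda\rangle$.

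Let $\Delta(\lambda,\mu)$ be the hyperbolic distance between the points $(z_\lambda,2^{-j_\lambda})$ and $(z_\mu,2^{-j_\mu})$ of the upper half-space, that is,

$$\cosh\Delta(\lambda,\mu)=1+\frac{|z_\lambda-z_\mu|^2+(2^{-j_\lambda}-2^{-j_\mu})^2}{2\cdot2^{-j_\lambda-j_\mu}} .$$

This is a pseudometric, invariant under dilations and translations. If $\Delta(\lambda,\mu)\le R$ with $R\ge1$, then

$$|j_\lambda-j_\mu|\le2R,\qquad |z_\lambda-z_\mu|\le e^R2^{-j_\lambda},$$

and there are at most $e^{CR}$ such $\mu$. Conversely, $\Delta(\lambda,\mu)$ is bounded in terms of $|j_\lambda-j_\mu|$ and $2^{j_\lambda}|z_\lambda-z_\mu|$.

Choose an integer decomposition level $J$ and a block radius $K$ such that

$$J\to\infty,\qquad J=o(\log(1/\varepsilon)),\qquad K\to\infty,\qquad K=o(\log J). \tag{4}$$

Let $\Lambda$ be the set of indices with $j_\lambda\ge J$ and $Q_\lambda\cap I\ne\emptyset$. The block of $\lambda$ is $B(\lambda)=\{\mu:\Delta(\lambda,\mu)\le K\}$. For small $\varepsilon$, all wavelets in the blocks of $\Lambda$ are supported in $U$. Define

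$$\hat{\mathcal E}(\lambda)=\sup\{Y(u):\ u\in\operatorname{span}(\psi_\mu,\ \mu\in B(\lambda)),\ \|u\|_{(-\beta)}\le1\}. \tag{5}$$

This is the Mahalanobis length of the vector of empirical coefficients in the block. For white noise, it is the Euclidean length.

Given a highest level $J_1>J$ and a constant $b\geq d$, put

$$\kappa_j=(2bj\log2)^{1/2}+j^{1/4},$$

$$\mathcal F=\{\lambda:j_\lambda\le J\}\ \cup\ \{\lambda\in\Lambda:\ J<j_\lambda\le J_1,\ \hat{\mathcal E}(\lambda)>\varepsilon\kappa_{j_\lambda}\}.$$

The estimator is the restriction to $I$ of

$$\hat g=\sum_kY(\phi_{Jk})\phi_{Jk}+\sum_{\lambda\in\Lambda}w_\lambda Y(\psi_\lambda)\psi_\lambda,\qquad w_\lambda=\Bigl(1-\frac{\Delta(\lambda,\mathcal F)}K\Bigr)_+ . \tag{6}$$

Only finitely many terms contribute.

## 3. Main results

The results are expressed in terms of

$$\tau=r-\frac dp+\frac\alpha2,\qquad a=\frac\alpha2-\frac dq,\qquad\theta=1-\frac a\tau .$$

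Condition (3) says that $qa\ge p\tau$ and $\tau>a$. Since $q>p$, it follows that

$$0<a<\tau,\qquad0<\theta<1,\qquad q(1-\theta)\ge p. \tag{7}$$

Define the Gagliardo–Nirenberg constant

$$G=\sup_{0\neq f\in C_c^\infty(\mathbb R^d)}\frac{\|f\|_q}{\|f\|_{(\beta)}^{\theta}\,\|\nabla^rf\|_p^{1-\theta}} . \tag{8}$$

The ratio is invariant under translations and dilations, and $0<G<\infty$ (see Lemma 3). Finally, let

$$t_\varepsilon(b)=\Bigl(\frac{2b}\tau\,\varepsilon^2\log\frac1\varepsilon\Bigr)^{1/2},\qquad\rho_\varepsilon(b)=G\,L^{1-\theta}\,t_\varepsilon(b)^\theta . \tag{9}$$

Errors of estimators are always measured in $L^q(I)$. We begin with the lower bound.

**Theorem 1.** *Suppose that (3) holds, and let $\eta>0$.*

*(i) As $\varepsilon\to0$,*

$$\inf_{\tilde g}\ \sup_{g\in\mathcal W}P_g\bigl(\|\tilde g-g\|_q\ge(1-\eta)\rho_\varepsilon(d)\bigr)\to1 .$$

*(ii) If a family of estimators satisfies $E_0\|\tilde g\|_q^q\le\varepsilon^{q-o(1)}$ at the trend $g=0$, then*

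$$\sup_{g\in\mathcal W}P_g\bigl(\|\tilde g-g\|_q\ge(1-\eta)\rho_\varepsilon(q\alpha/2)\bigr)\to1 .$$

The next theorem shows that the first bound is attained, and thereby identifies the minimax constant.

**Theorem 2.** *Suppose that (3) and (4) hold. Let $\hat g$ be given by (6) with $b=d$ and $J_1=\lceil\tau^{-1}\log_2(1/\varepsilon)\rceil$. Then*

$$\sup_{g\in\mathcal W}E_g\|\hat g-g\|_q^q\sim R_\varepsilon\sim G^q\,L^{q(1-\theta)}\Bigl(\frac{2d}\tau\,\varepsilon^2\log\frac1\varepsilon\Bigr)^{q\theta/2}. \tag{10}$$

This estimator does not use $L$ or $q$, and it depends on $r$ and $p$ only through $J_1$. The remaining dependence can be removed by including more levels.

**Theorem 3.** *Suppose that (4) holds and that $J_1/\log(1/\varepsilon)\to\infty$. The following statements hold for all $r\le M$, $p$, $q$ and $L$ satisfying (3).*

*(i) If $b=d$, then, for every $\eta>0$,*

$$\sup_{g\in\mathcal W}P_g\bigl(\|\hat g-g\|_q>(1+\eta)\rho_\varepsilon(d)\bigr)\to0 .$$

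*(ii) If $b=q\alpha/2$, then $E_0\|\hat g\|_q^q\le\varepsilon^{q-o(1)}$ and*

$$\sup_{g\in\mathcal W}E_g\|\hat g-g\|_q^q\sim\Bigl(\frac{q\alpha}{2d}\Bigr)^{q\theta/2}R_\varepsilon .$$

*By Theorem 1(ii), no estimator with this behaviour at zero has a smaller factor.*

**Remark 1.** Formula (10) has a simple meaning. A bump of width $h$ can be placed at about $h^{-d}$ locations. It cannot be found if its Cameron–Martin norm is below $\varepsilon(2\log h^{-d})^{1/2}$. For a bump that exhausts the smoothness constraint, $h=\varepsilon^{1/\tau+o(1)}$, so this bound is asymptotically $t_\varepsilon(d)$. The largest $L^q$ norm compatible with both constraints is $\rho_\varepsilon(d)$. The last inequality in (7) says that nothing is gained by dividing the smoothness budget among several bumps.

**Remark 2.** The constants in [2] depend on the wavelet. They also oscillate with the sample size, because the resolution level is an integer. Periodic dependence on $\log\varepsilon$ occurs in [10] as well. Neither effect is present in (10). A block eventually contains any fixed number of neighbouring levels and positions, so the dyadic grid disappears in the limit.

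**Remark 3.** The form of (6) has two purposes. A bump is generally spread over many coefficients, and (5) collects all of its energy. Moreover, deleting only some of the coefficients of a bump can increase its $L^q$ norm. The weights $w_\lambda$ vary slowly, so that an undetected bump is asymptotically just multiplied by a number in $[0,1]$.

**Remark 4.** The lower bound uses only smooth functions supported in $I$. Hence, (10) also holds for every subclass of $\mathcal W$ that contains all such members of $\mathcal W$.

**Remark 5.** The estimator in Theorem 3(i) uses none of $r,p,q,L$. Thus, adaptation costs nothing in probability, not even in the constant. For the expected loss, rare false detections at fine levels matter. The condition at zero in Theorem 1(ii) is a natural one, since it holds for any estimator that attains the minimax rates on Sobolev balls of all orders.

## 4. Examples

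In the first three examples, the noise is white and $\varepsilon^2=1/n$.

*Bounded variation.* Let $d=r=p=1$ and $q\ge3$. Then

$$\|f\|_q^q\le\|f\|_\infty^{q-2}\|f\|_2^2\le(\|f'\|_1/2)^{q-2}\|f\|_2^2,$$

with equality for the indicator of an interval. Therefore, $G^q=2^{2-q}$, and for trends of total variation at most $L$,

$$R_\varepsilon\sim2\Bigl(\frac L2\Bigr)^{q-2}\,\frac{\log n}n .$$

The factor in Theorem 3(ii) is $q/2$.

*One derivative in $L^p$.* Let $d=r=1$ and $q\ge3p$, so that $\tau=3/2-1/p$. The sharp inequality of Sz.-Nagy [26] gives

$$G^q=\Bigl\{\tau\,H\Bigl(\frac{2\tau}{q-2},\,1-\frac1p\Bigr)\Bigr\}^{(q-2)/(2\tau)},\qquad H(x,y)=\frac{x^xy^y\,\Gamma(1+x+y)}{(x+y)^{x+y}\,\Gamma(1+x)\Gamma(1+y)} .$$

For instance, if $p=2$ and $q=6$, then the extremal profile is $(\cosh x)^{-1/2}$ and

$$R_\varepsilon\sim\frac{4L^2}{\pi^2}\Bigl(\frac{\log n}n\Bigr)^2 .$$

*Images.* Let $d=2$, $r=1$, $p=2$ and $q=4$. By Weinstein [29], $G^4=2/\|\Phi\|_2^2$, where $\Phi$ is the positive radial decaying solution of $\nabla^2\Phi-\Phi+\Phi^3=0$ and $\|\Phi\|_2^2\approx11.70$. Hence,

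$$R_\varepsilon\sim\frac{4L^2}{\|\Phi\|_2^2}\,\frac{\log n}n .$$

*Long memory.* Consider $dY=g\,dt+n^{H-1}dB_H$, where $B_H$ is a fractional Brownian motion with $1/2<H<1$. This is (1) with $\alpha=2-2H$ and $\varepsilon^2=c_Hn^{-\alpha}$, where $c_H=\Gamma(2H+1)\sin(\pi H)$. For trends of total variation at most $L$ and $q\ge1+2/\alpha$,

$$R_\varepsilon\sim G^qL^{q-2/\alpha}\,\frac{(2c_H\log n)^{1/\alpha}}n .$$

Here, the memory affects the constant and the logarithm, but not the power of $n$.

## 5. Concluding remarks

In the logarithmic zone, the minimax constant for Sobolev balls reduces to a classical extremal problem. It is attained by combining a linear estimator at coarse levels with block thresholding at fine levels.

The results do not cover the zone $q<p(2r+\alpha)/\alpha$. There, the least favourable trends are spread over the whole domain, and we know of no explicit constant outside the Hilbert case $p=q=2$. The case $q=\infty$, non-integer smoothness, discrete observations and unknown $\alpha$ are not treated either. Finally, (4) forces $K$ to grow very slowly, and no claim is made about finite samples.

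## Appendix: Proofs

The letters $C$ and $c$ denote positive constants that depend only on $d,\alpha,r,p,q,b$ and the wavelets. Further dependence is indicated by a subscript. We use three standard facts.

**(F1)** For finite sums, $\|\sum c_\lambda\psi_\lambda\|_{(-\beta)}^2\asymp\sum2^{-2j_\lambda\beta}c_\lambda^2$ (Meyer [22]).

**(F2)** The space $\dot H^\beta$ is the dual of $\dot H^{-\beta}$, contains $C_c^\infty$ as a dense subspace, and embeds into $L^{2d/\alpha}$ (Bahouri *et al.* [1], Chapter 1). By duality, $\|u\|_{(-\beta)}\le Cs^{d-\alpha/2}\|u\|_\infty$ if $u$ is supported in a cube of side $s$.

**(F3)** Let $\nu$ be the measure $|\nabla^rg|^p\,dx$ on $U$, or $|\nabla^rg|$ if $p=1$. Suppose that $u$ vanishes outside an open cube $Q\subset U$ of side $s$ and is orthogonal to polynomials of degree less than $r$. Then Poincaré's inequality gives
$$|\langle g,u\rangle|\le C\|u\|_\infty\, s^{r+d-d/p}\,\nu(Q)^{1/p}.$$

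### Proof of Theorem 1

Let $b=d$ in part (i) and $b=q\alpha/2$ in part (ii). Fix $\eta\in(0,1)$. Choose $f\in C_c^\infty$, supported in $I$, for which the ratio in (8) is at least $(1-\eta)G$. Put $t=(1-\eta)t_\varepsilon(b)$.

Choose $c_\varepsilon,h>0$ such that $c_\varepsilon f(\cdot/h)$ has $\dot H^\beta$ norm $t$ and its $r$th derivative has $L^p$ norm $L$. Then $h^\tau$ is proportional to $t$. The $L^q$ norm $\rho$ of this function satisfies

$$\rho\ge(1-\eta)^2\rho_\varepsilon(b),\qquad\rho=\varepsilon^{\theta+o(1)}.$$

There are $m=\lfloor1/h\rfloor^d=\varepsilon^{-d/\tau+o(1)}$ translates $g_1,\dots,g_m\in\mathcal W$ of this function, supported in non-overlapping cubes $I_1,\dots,I_m\subset I$.

We may assume that $Y$ is observed on all of $\mathbb R^d$, since this only adds information. Put $s=t/\varepsilon$. By the Cameron–Martin formula, $\log(dP_{g_i}/dP_0)$ has the distribution $N(s^2/2,s^2)$ under $P_{g_i}$. Hence, the events $A_i=\{\|\tilde g-g_i\|_q\le(1-\eta)\rho\}$ satisfy

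$$P_{g_i}(A_i)\le\exp(s^2/2+s^{3/2})\,P_0(A_i)+P\bigl(N(0,1)>s^{1/2}\bigr).$$

On $A_i$, we have $\|\tilde g\|_{L^q(I_i)}\ge\eta\rho$. Therefore, $\sum_iP_0(A_i)\le(\eta\rho)^{-q}E_0\|\tilde g\|_q^q$, and

$$\frac1m\sum_{i=1}^mP_{g_i}(A_i)\le\varepsilon^{\{d-(1-\eta)^2b\}/\tau-q\theta+o(1)}\,E_0\|\tilde g\|_q^q+o(1). \tag{11}$$

In part (i), replace $\tilde g$ by zero whenever $\|\tilde g\|_q>2\rho$. This does not change the events $A_i$, and it gives $E_0\|\tilde g\|_q^q\le\varepsilon^{q\theta+o(1)}$. In part (ii), use the assumption together with the identity $d+\tau q(1-\theta)=q\alpha/2$.

In both cases, the first term in (11) is at most $\varepsilon^{\{1-(1-\eta)^2\}b/\tau+o(1)}$, which tends to zero. In part (i), this is uniform over estimators. Since $\eta$ is arbitrary, the theorem follows. $\square$

### Proof of Theorem 2

Put $v_\lambda=1-w_\lambda$. On $I$,

$$\hat g-g=\varepsilon\sum_k\xi(\phi_{Jk})\phi_{Jk}+\varepsilon\sum_{\lambda\in\Lambda}w_\lambda\xi(\psi_\lambda)\psi_\lambda-\sum_{\lambda\in\Lambda}v_\lambda g_\lambda\psi_\lambda . \tag{12}$$

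Lemmas 1–5 below provide a sharp bound for the last sum. The other terms will turn out to be negligible.

We measure coefficients in units of the noise at their level, and attach a weight to sets of indices:

$$x_\lambda=2^{j_\lambda\beta}|g_\lambda|,\qquad W(\mathcal A)=\sum_{\lambda\in\mathcal A}2^{j_\lambda qa}.$$

By (F3),

$$x_\lambda\le C\,2^{-j_\lambda\tau}\nu(Q_\lambda)^{1/p}\qquad\text{if }Q_\lambda\subset U. \tag{13}$$

Define $\mathcal E(\lambda)$ and $Z_\lambda$ by (5), with $Y(u)$ replaced by $\langle g,u\rangle$ and $\xi(u)$, respectively. Then $Z_\lambda^2$ is a $\chi^2$ variable with $|B(\lambda)|\le e^{CK}$ degrees of freedom. The triangle inequality and (F1) give

$$|\hat{\mathcal E}(\lambda)-\mathcal E(\lambda)|\le\varepsilon Z_\lambda,\qquad\mathcal E(\lambda)^2\asymp\sum_{\mu\in B(\lambda)}x_\mu^2,\qquad\max_{\mu\in B(\lambda)}2^{j_\mu\beta}|\xi(\psi_\mu)|\le CZ_\lambda . \tag{14}$$

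**Lemma 1.** *Let $\mathcal A$ be a non-random set of indices. If $E|2^{j_\lambda\beta}c_\lambda|^q\le y^q$ for all $\lambda\in\mathcal A$, then*

$$E\Bigl\|\sum_{\lambda\in\mathcal A}|c_\lambda\psi_\lambda|\Bigr\|_q^q\le Cy^q\,W(\mathcal A).$$

**Proof.** By Minkowski's inequality, the $q$th moment of the sum at a point $x$ is at most

$$Cy^q\Bigl(\sum_{\lambda\in\mathcal A}2^{j_\lambda\alpha/2}1_{Q_\lambda}(x)\Bigr)^q .$$

A bounded number of cubes of each level contain $x$. The inner sum is therefore at most a constant times its largest term, and the expression is bounded by $Cy^q\sum_{\mathcal A}2^{j_\lambda q\alpha/2}1_{Q_\lambda}(x)$. Integrate over $x$ and use $q\alpha/2-d=qa$. $\square$

**Lemma 2.** *Let $U$ be any open set and $\nu(U)\le L^p$. For $y>0$, put $S(y)=\{\lambda:Q_\lambda\subset U,\ x_\lambda>y\}$. Then*

$$W(S(y))\le C(L/y)^{q(1-\theta)},\qquad\Bigl\|\sum_{Q_\lambda\subset U,\ x_\lambda\le y}|g_\lambda\psi_\lambda|\Bigr\|_q\le Cy^\theta L^{1-\theta}. \tag{15}$$

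**Proof.** By (13), the levels in $S(y)$ are bounded above, and each level contains finitely many elements of $S(y)$. Go through $S(y)$ in order of decreasing level, and select an index if its cube is disjoint from all cubes selected before.

Every cube of $S(y)$ then meets a selected cube of the same or a finer level. A selected cube meets a bounded number of cubes at its own level and at each coarser one. Since $\tau>0$, summing a geometric series and using (13) gives

$$\sum_{\lambda\in S(y)}2^{j_\lambda p\tau}\le C\sum_{\lambda\text{ selected}}2^{j_\lambda p\tau}\le Cy^{-p}\sum_{\lambda\text{ selected}}\nu(Q_\lambda)\le C(L/y)^p .$$

Raising this to the power $qa/(p\tau)\ge1$ proves the first inequality.

By Lemma 1 and the first inequality, the indices with $2^{-l-1}y<x_\lambda\le2^{-l}y$ contribute at most $C2^{-l\theta}y^\theta L^{1-\theta}$ to the norm in (15). Summing over $l\ge0$ proves the second inequality. $\square$

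In particular, the last series in (12) converges in $L^q$.

**Lemma 3.** *The constant $G$ is finite. Moreover, $\|f\|_q\le G\|f\|_{(\beta)}^\theta\|\nabla^rf\|_p^{1-\theta}$ for every $f\in\dot H^\beta$ with $\|\nabla^rf\|_p<\infty$.*

**Proof.** If $f\in C_c^\infty$, then all its normalized coefficients are at most $C\|f\|_{(\beta)}$. Lemma 2 with $U=\mathbb R^d$ shows that $G<\infty$.

Mollification does not increase the norms on the right-hand side. By Fatou's lemma, it is thus enough to consider smooth $f$. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball and $0$ outside the ball of radius $2$, and put $\chi_R=\chi(\cdot/R)$.

Multiplication by $\chi$ is bounded on $\dot H^\beta$. Indeed, the low-frequency part of an element of $\dot H^\beta$ has bounded derivatives of all orders, because $\beta<d/2$, and the high-frequency part belongs to $H^\beta$. By scaling, the operator norm of multiplication by $\chi_R$ does not depend on $R$. Density of $C_c^\infty$ now implies that $\chi_Rf\to f$ in $\dot H^\beta$.

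On the annulus $D_1=\{1<|x|<2\}$, the $W^{r-1,p}$ norm of a function $u$ is at most $C(\|\nabla^ru\|_p+\|u\|_{2d/\alpha})$. Rescaling to $D_R=RD_1$ and applying Leibniz's rule gives

$$\|\nabla^r(\chi_Rf)-\chi_R\nabla^rf\|_p\le C\bigl(\|\nabla^rf\|_{L^p(D_R)}+R^{-\tau}\|f\|_{2d/\alpha}\bigr)\to0 .$$

Apply (8) to $\chi_Rf$ and use Fatou's lemma again. $\square$

The next lemma is a local version of the sharp inequality. Let $Q_\lambda^A$ be the open cube with centre $z_\lambda$ and side $A2^{-j_\lambda}$. Let $\mathcal E_A(\lambda)$ denote $\mathcal E(\lambda)$ with block radius $A$ in place of $K$.

**Lemma 4.** *There is a constant $C_0$ with the following property. For every $R\ge1$ and $\delta\in(0,1)$, there is an $A\ge R$ such that, for all $U$, $g$, $\lambda$ and $t>0$, the conditions*

*(a) $Q_\lambda^A\subset U$, and $Q_\mu\subset U$ whenever $\Delta(\lambda,\mu)\le A$,*

*(b) $\mathcal E_A(\lambda)\le t$,*

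*(c) $x_\lambda>\delta t$, and $x_\mu\le\delta t$ whenever $R<\Delta(\lambda,\mu)\le A$*

*imply that the function*

$$h_\lambda=\sum_{\Delta(\lambda,\mu)\le R,\ x_\mu>\delta t}g_\mu\psi_\mu$$

*satisfies*

$$\|h_\lambda\|_q\le(G+C_0\delta^\theta)\,t^\theta\,\nu(Q_\lambda^A)^{(1-\theta)/p}. \tag{16}$$

*The same then holds for every larger $A$.*

**Proof.** Let $C_0$ exceed by $1$ the constant in the second inequality of (15). Suppose that, for every large integer $A=n$, there is a counterexample $g_n$, $t_n$, $\lambda_n=(j_n,k_n,i_n)$.

*Normalization.* Replace $g_n$ by $t_n^{-1}2^{-j_n\alpha/2}g_n(2^{-j_n}(\cdot+k_n))$. Since $a=\tau(1-\theta)$, this preserves the conditions and the failure of (16). We now have $t=1$, and $\lambda_n$ has level $0$ and position $0$. The wavelet system becomes the standard one translated by $-k_n$.

The translated wavelets of level at least $-l$ depend only on $k_n$ modulo $2^l$. By a diagonal argument, we may assume that these residues are eventually constant for every $l$. This defines a limiting wavelet system. For each $l$, its levels $j\geq -l$ form a translate of the standard ones. Let $\Pi_j$ be the projection onto its father wavelets of level $j$. We may also assume that the finite set $\mathcal C$ of wavelets occurring in $h_n=h_{\lambda_n}$ does not depend on $n$.

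*Passage to the limit.* Put $\ell_n=\nu_n(Q^n_{\lambda_n})^{1/p}$. By (b) and (14), $\|h_n\|_q\le C_R$. Since (16) fails, $\ell_n$ is bounded. By (c) and (13), $\ell_n\ge c\delta$. Along a subsequence, therefore, $\ell_n\to\ell\in(0,\infty)$.

By the theorems of Poincaré and Rellich, there are polynomials $P_n$ of degree less than $r$ such that, along a further subsequence, $g_n-P_n\to F$ in $L^1_{\rm loc}(\mathbb R^d)$. Lower semicontinuity gives $\|\nabla^rF\|_p\le\ell$. Each wavelet coefficient of $g_n$ converges to that of $F$. Consequently,

$$h_n\to h=\sum_{\mu\in\mathcal C}\langle F,\psi_\mu\rangle\psi_\mu\quad\text{in }L^q,\qquad\|h\|_q\ge(G+C_0\delta^\theta)\ell^{1-\theta}. \tag{17}$$

The normalized coefficients of $F$ outside $\mathcal C$ are at most $\delta$. Furthermore, (b) implies that

$$|\langle F,u\rangle|\le\|u\|_{(-\beta)} \tag{18}$$

for every finite linear combination $u$ of the limiting wavelets.

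*Identification of the limit.* We extend (18) to all $u\in C_c^\infty$ that are orthogonal to polynomials of degree less than $r$. For such $u$, (18) applies to $\Pi_lu-\Pi_{-l}u$. As $l\to\infty$, $\Pi_lu\to u$ uniformly, with supports in a fixed cube.

The function $\Pi_{-l}u$ is supported in a cube of side $C_u2^l$. It is orthogonal to the same polynomials as $u$, because $\Pi_{-l}$ reproduces them. Taylor expansion of the father wavelets gives $\|\Pi_{-l}u\|_\infty\le C_u2^{-l(d+r)}$. By (F3) and (F2),

$$|\langle F,\Pi_{-l}u\rangle|\le C_u\ell\,2^{-ld/p}\to0,\qquad\|\Pi_{-l}u\|_{(-\beta)}\le C_u2^{-l(r+\alpha/2)}\to0 .$$

Thus, (18) holds for $u$.

By the Hahn–Banach theorem and (F2), there is an $f\in\dot H^\beta$ with $\|f\|_{(\beta)}\le1$ and $\langle F-f,u\rangle=0$ for all these $u$. They include all $r$th derivatives of test functions, so $F-f$ is a polynomial of degree less than $r$. Hence, $f$ has the same wavelet coefficients as $F$, and $\|\nabla^rf\|_p\le\ell$. Lemma 3 yields

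$$\|f\|_q\le G\ell^{1-\theta}.$$

*Contradiction.* For $l>2R$,

$$f-h=\Pi_{-l}f+\sum_{j_\mu\ge-l,\ \mu\notin\mathcal C}\langle f,\psi_\mu\rangle\psi_\mu .$$

By Lemma 2, applied to a translate of $f$ with $U=\mathbb R^d$, the sum has norm at most $(C_0-1)\delta^\theta\ell^{1-\theta}$. Also, $\|\Pi_{-l}f\|_q\le C2^{-la}\|f\|_{2d/\alpha}\to0$. It follows that

$$\|h\|_q\le\{G+(C_0-1)\delta^\theta\}\ell^{1-\theta},$$

which contradicts (17).

Finally, increasing $A$ strengthens (a)–(c) and weakens (16). $\square$

**Lemma 5.** *For every $\eta>0$, there are $\delta\in(0,1)$ and $K_0$ such that the following holds for $K\ge K_0$. Suppose that $Q_\mu\subset U$ for all $\mu$ in the blocks of $\Lambda$. Let $v_\mu\in[0,1]$ be weights such that*

$$|v_\lambda-v_\mu|\le\Delta(\lambda,\mu)/K,\qquad v_\mu=0\quad\text{if }j_\mu<J.$$

*Then, for all $g\in\mathcal W$ and $t>0$,*

$$\Bigl\|\sum_{\lambda\in\Lambda}v_\lambda g_\lambda\psi_\lambda\Bigr\|_{L^q(I)}\le(G+\eta)\,t^\theta L^{1-\theta}+\Bigl\|\sum_{\lambda\in\Lambda,\ x_\lambda>\delta t,\ \mathcal E(\lambda)>t}v_\lambda|g_\lambda\psi_\lambda|\Bigr\|_q . \tag{19}$$

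**Proof.** Let $\delta,\gamma\in(0,1)$ be chosen later. Put

$$\bar\rho=t^\theta L^{1-\theta},\qquad S=S(\delta t),\qquad S_0=\{\lambda\in S\cap\Lambda:\ \mathcal E(\lambda)\le t\}.$$

By Lemma 2,

$$t\,W(S)^{1/q}\le C_\delta\,\bar\rho . \tag{20}$$

By (14), the block of any $\lambda\in S_0$ contains at most $n_\delta=C\delta^{-2}$ elements of $S$, and each of them has $x_\mu\le Ct$.

*Choice of radii.* Put $R_0=1$. Given $R_i$, take $A_i$ from Lemma 4, so large that $Q_\mu\subset Q_\lambda^{A_i}$ whenever $\Delta(\lambda,\mu)\le R_i$. Choose a positive integer $l_i$ with $A_i^d\,2^{-l_iqa}\le\gamma$. Then choose $R_{i+1}\ge\max(A_i,2R_i)$ so large that:

- if $|j_\lambda-j_\mu|\le l_i$ and $Q_\lambda^{A_i}$ meets $Q_\mu^{A_i}$, then $\Delta(\lambda,\mu)\le R_{i+1}$;
- $Q_\lambda^{A_i}$ is covered by the cubes $Q_\mu$ with $\Delta(\lambda,\mu)\le R_{i+1}$.

Let $n_1=\lceil n_\delta/\gamma\rceil$, and assume that $K\ge R_{n_1}$. All these numbers are independent of $g$, $t$ and $\varepsilon$.

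*Removal of two sets of small weight.* Call $\lambda\in S_0$ *$i$-crowded* if $R_i<\Delta(\lambda,\mu)\le R_{i+1}$ for some $\mu\in S$. Each $\lambda$ is $i$-crowded for at most $n_\delta$ of the values $i=0,\dots,n_1-1$. Hence, for some $i$, the $i$-crowded indices have total weight at most $\gamma W(S)$. Fix this $i$, and write $A=A_i$.

Call $\lambda\in S_0$ *shadowed* if $Q_\lambda^A$ meets $Q_\mu^A$ for some $\mu\in S$ with $j_\mu>j_\lambda+l_i$. For a given $\mu$, at most $CA^d$ indices $\lambda$ of each coarser level have this property. The shadowed indices therefore have total weight at most

$$CA^d\,2^{-l_iqa}\,W(S)\le C\gamma W(S).$$

*Clusters.* Let $S_1$ consist of the elements of $S_0$ that are neither crowded nor shadowed. Let $\mathcal T\subset S_1$ be a maximal subset with mutual distances greater than $R_i$. Since its elements are not crowded, these distances exceed $R_{i+1}$. The clusters

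$$\mathcal C_\lambda=\{\mu\in S:\ \Delta(\lambda,\mu)\le R_i\},\qquad\lambda\in\mathcal T,$$

are thus disjoint. By maximality, they cover $S_1$.

The cubes $Q_\lambda^A$, $\lambda\in\mathcal T$, are contained in $U$ and are also disjoint. Indeed, if two of them met, then their levels would differ by at most $l_i$, as neither index is shadowed. The distance between the indices would then be at most $R_{i+1}$.

Lemma 4 applies at every $\lambda\in\mathcal T$, with $R=R_i$, and $h_\lambda=\sum_{\mu\in\mathcal C_\lambda}g_\mu\psi_\mu$ vanishes outside $Q_\lambda^A$. Using $v_\lambda\le1$ and $q(1-\theta)\ge p$, we obtain

$$\Bigl\|\sum_{\lambda\in\mathcal T}v_\lambda h_\lambda\Bigr\|_q^q\le(G+C_0\delta^\theta)^q\,t^{q\theta}\sum_{\lambda\in\mathcal T}\nu(Q_\lambda^A)^{q(1-\theta)/p}\le(G+C_0\delta^\theta)^q\,\bar\rho^{\,q}. \tag{21}$$

*Remaining terms.* We compare the sum in (21) with the left-hand side of (19). Members of clusters that lie outside $\Lambda$ satisfy $v_\mu\psi_\mu=0$ on $I$, so they may be added to the latter. Four differences remain.

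1. Replacing $v_\lambda$ by $v_\mu$ for $\mu\in\mathcal C_\lambda$ changes the norm by at most $C_\delta(R_{n_1}/K)\bar\rho$, by Lemma 1 and (20).
2. Elements of $S_0$ outside the clusters are crowded or shadowed. They contribute at most $C_\delta\gamma^{1/q}\bar\rho$, again by Lemma 1 and (20).
3. Indices with $x_\lambda\le\delta t$ contribute at most $C\delta^\theta\bar\rho$, by Lemma 2.
4. All other indices of $\Lambda$ satisfy $x_\lambda>\delta t$ and $\mathcal E(\lambda)>t$. They are covered by the last term of (19).

Choosing first $\delta$, then $\gamma$ and finally $K_0$ proves the lemma. $\square$

We can now finish the proof of Theorem 2. For later use, allow any $b\ge d$ and any $J_1\ge\tau^{-1}\log_2(1/\varepsilon)$. Write $[T]=(ET^q)^{1/q}$. All bounds below are uniform in $g\in\mathcal W$. Note that (4) gives

$$e^{CK}=J^{o(1)}=(\log(1/\varepsilon))^{o(1)},$$

so that $e^{CK}\varepsilon^\theta=o(\rho_\varepsilon(b))$.

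Call $\lambda\in\Lambda$, with $J<j=j_\lambda\le J_1$, a *false alarm* if $Z_\lambda>\kappa_j-1$. Gaussian concentration gives $P(Z_\lambda>|B(\lambda)|^{1/2}+y)\le e^{-y^2/2}$ for $y\geq0$. For small $\varepsilon$, we have $|B(\lambda)|^{1/2}+1\le j^{1/4}/2$. Integrating the tail bound yields

$$P(Z_\lambda>\kappa_j-1)\le E\bigl[Z_\lambda^q\,1\{Z_\lambda>\kappa_j-1\}\bigr]\le C\,2^{-bj}\exp(-cj^{3/4}). \tag{22}$$

Suppose that $w_\mu>0$. By the definition of $\mathcal F$ and (14), at least one of the following holds:

1. $j_\mu\le J+2K$;
2. $\mu\in B(\lambda)$ for some $\lambda\in\Lambda$ with $\mathcal E(\lambda)>\varepsilon$;
3. $\mu\in B(\lambda)$ for some false alarm $\lambda$.

Let $T_1,T_2,T_3$ be the norms of $\varepsilon\sum|\xi(\psi_\mu)\psi_\mu|$ over the corresponding three subsets of $\Lambda$. In $T_1$, include also the norm of the first sum in (12).

Fix $\eta>0$ and put $t=(1+\eta)t_\varepsilon(b)$. The weights $v_\lambda=1-w_\lambda$ satisfy the assumptions of Lemma 5 for every realization of the data. Denoting the last term of (19) by $T_4$, we get

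$$\|\hat g-g\|_q\le(G+\eta)\,t^\theta L^{1-\theta}+T_1+T_2+T_3+T_4 . \tag{23}$$

*The linear part.* The set $\Lambda$ has at most $C2^{jd}$ elements of level $j$. By Lemma 1, and the same calculation for the father wavelets,

$$[T_1]\le C\varepsilon\,2^{(J+2K)\alpha/2}=\varepsilon^{1-o(1)}=o(\rho_\varepsilon(b)). \tag{24}$$

*Noise near detected coefficients.* If $\mathcal E(\lambda)>\varepsilon$, then, by (14), $B(\lambda)$ contains an element of $S(\varepsilon e^{-CK})$. The indices in $T_2$ therefore form a non-random set within distance $2K$ of $S(\varepsilon e^{-CK})$. By Lemma 2, its weight is at most $e^{CK}(L/\varepsilon)^{q(1-\theta)}$. Lemma 1 gives

$$[T_2]\le e^{CK}\varepsilon^\theta L^{1-\theta}=o(\rho_\varepsilon(b)). \tag{25}$$

*Missed coefficients.* Consider an index $\lambda$ that makes a non-zero contribution to $T_4$. Since $x_\lambda>\delta t$ and $t/\varepsilon\to\infty$, (13) shows that, for small $\varepsilon$,

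$$j_\lambda\le\tau^{-1}\log_2(1/\varepsilon)\le J_1 .$$

Since $v_\lambda>0$, we have $\lambda\notin\mathcal F$. Hence,

$$\hat{\mathcal E}(\lambda)\le\varepsilon\kappa_{j_\lambda}\le(1+o(1))\,t_\varepsilon(b)\le(1-c_\eta)\,\mathcal E(\lambda),$$

where the last step uses $\mathcal E(\lambda)>t$. By (14), $v_\lambda x_\lambda\le C_\eta\varepsilon Z_\lambda$. Lemma 1 and (20) now give

$$[T_4]\le C_\eta\,e^{CK}\,(\varepsilon/t)\,t^\theta L^{1-\theta}=o(\rho_\varepsilon(b)). \tag{26}$$

*False alarms.* Fix a level $j$. Let $c_\mu=\varepsilon\xi(\psi_\mu)$ if $\mu$ belongs to the block of a false alarm of level $j$, and let $c_\mu=0$ otherwise. Each $\mu$ belongs to at most $e^{CK}$ blocks. By (14) and (22),

$$E|2^{j_\mu\beta}c_\mu|^q\le\varepsilon^q\,e^{CK}\,2^{-bj}\exp(-cj^{3/4}).$$

The union of the blocks of all level-$j$ indices in $\Lambda$ has weight at most $e^{CK}2^{jq\alpha/2}$. Applying Lemma 1 and summing over $j$, we obtain

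$$[T_3]\le\varepsilon\,e^{CK}\sum_{J<j\le J_1}2^{j(\alpha/2-b/q)}\exp(-cj^{3/4}). \tag{27}$$

Now, take $b=d$ and $J_1=\lceil\tau^{-1}\log_2(1/\varepsilon)\rceil$. Then (27) is at most

$$e^{CK}\varepsilon\,2^{J_1a}\le e^{CK}\varepsilon^\theta=o(\rho_\varepsilon(d)).$$

Insert this and (24)–(26) into (23), and let $\eta$ tend to zero. This gives

$$\sup_{g\in\mathcal W}E_g\|\hat g-g\|_q^q\le(1+o(1))\,\rho_\varepsilon(d)^q .$$

Theorem 1(i) gives $R_\varepsilon\ge(1-o(1))\rho_\varepsilon(d)^q$, and (10) follows. $\square$

### Proof of Theorem 3

For each fixed class, $J_1\ge\tau^{-1}\log_2(1/\varepsilon)$ when $\varepsilon$ is small. Thus, (22)–(27) remain valid.

(i) For $b=d$, (22) shows that

$$P(T_3\ne0)\le C\sum_{j>J}\exp(-cj^{3/4})\to0 .$$

The assertion follows from (23)–(26) and Markov's inequality.

(ii) For $b=q\alpha/2$, the sum in (27) is bounded uniformly in $J_1$, so that $[T_3]\le\varepsilon e^{CK}$. Together with (23)–(26), this gives

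$$\sup_{g\in\mathcal W}E_g\|\hat g-g\|_q^q\le(1+o(1))\,\rho_\varepsilon(q\alpha/2)^q .$$

If $g=0$, then the last sum in (12) and $T_2$ both vanish. Hence,

$$\bigl[\|\hat g\|_q\bigr]\le[T_1]+[T_3]\le\varepsilon^{1-o(1)}.$$

Theorem 1(ii) therefore applies to $\hat g$ and supplies the matching lower bound. Finally, by (9) and (10),

$$\rho_\varepsilon(q\alpha/2)^q\sim\Bigl(\frac{q\alpha}{2d}\Bigr)^{q\theta/2}R_\varepsilon .\qquad\square$$
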